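\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\gS}{{\mathfrak S}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}

\title[Interpolation and LST characterize Shelah's logic]
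{Interpolation and the downward L\"owenheim--Skolem--Tarski property
characterize Shelah's logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C95; Secondary 03C75, 03E45, 03E55}
\keywords{abstract model theory, Lindstr\"om theorem, interpolation,
infinitary logic, square principles, $0^\#$}

\begin{abstract}
Shelah characterized his logic $\bbL^1_\kappa$ by a strong form of the
undefinability of well ordering, introduced for that purpose. We characterize
it by two classical properties. If $0^\#$ does not exist, then
$\bbL^1_\infty=\bigcup_\kappa\bbL^1_\kappa$ is the largest extension of
$\bbL_{\infty,\aleph_0}$ with many-sorted interpolation and the downward
L\"owenheim--Skolem--Tarski property, and $\bbL^1_\kappa$ is maximal with these
properties for each $\kappa=\beth_\kappa$. No compactness, no undefinability of
well ordering and no upper bound on the logic are assumed. A hypothesis
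excluding large cardinals is needed, since the first statement fails in a
model of Vop\v{e}nka's principle.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction for non-logicians

\noindent \S1\quad Introduction and preliminaries

\noindent \S2\quad What a sentence outside $\bbL^1_\kappa$ can say

[It can certify well foundedness, or it can certify that a set has no countable
cover.]

\noindent \S3\quad Small submodels

[Seen from outside, they have collapsing maps and are covered by chains.]

\noindent \S4\quad The characterization theorem

\noindent \S5\quad The hypotheses are needed

\section{Introduction for non-logicians}

A logic is a rule saying which classes of structures (groups, graphs, linear
orders and so on) count as definable. First order logic uses finite formulas.
Infinitary logics also allow infinite conjunctions, and possibly much more. Two
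properties of first order logic are especially worth keeping.

\begin{enumerate}
\item[$\boxplus_1$] \emph{The downward L\"owenheim--Skolem--Tarski (LST)
property.} For each sentence there is a cardinal $\mu$ such that every
structure satisfying the sentence has a substructure with at most $\mu$
elements which still satisfies it.
\item[$\boxplus_2$] \emph{Interpolation.} Suppose that two properties exclude
each other, and each has the form ``one can add further structure so that a
given sentence holds''. Then some sentence which does not mention the added
structure tells them apart.
\end{enumerate}

These demands pull in opposite directions. The second forces a logic to have
many sentences, while the first limits what a sentence can say. The familiar
large infinitary logics satisfy the first but not the second. Shelah \cite{Sh}
found one that satisfies both.

We show that this logic is where the two demands meet. An infinitary logic
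satisfying both defines nothing that Shelah's logic cannot define, unless
$0^\#$ exists. The existence of $0^\#$ is a large cardinal hypothesis, false in
G\"odel's universe $L$ and in its extensions by set forcing.

The reason is that interpolation turns uniqueness into definability. A small
substructure of a large structure may have features that the large one lacks.
For instance, a tree with no long branch may acquire one. We use a sentence
outside Shelah's logic to single out such a feature uniquely. Interpolation
then gives a definition of it. The LST property carries the definition back to
the large structure, where the feature does not exist.

\section{Introduction and preliminaries}

\subsection{Aims}

Since Lindstr\"om \cite{Li}, a main aim of abstract model theory has been to
characterize logics by familiar model theoretic properties; see \cite{BF}.
Problems 1.5 and 1.6 of \cite{Sh} ask for a maximal logic which
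\begin{enumerate}
\item[(a)] contains $\bbL_{\kappa,\aleph_0}$ and has reasonable closure
properties,
\item[(b)] has the downward LST property,
\item[(c)] has interpolation,
\item[(d)] cannot define well ordering,
\item[(e)] is contained in some $\bbL_{\theta,\theta}$.
\end{enumerate}
The answer given there is $\bbL^1_\kappa$. Its maximality \cite[3.4]{Sh} rests
on a strengthening of (d), explicitly added after the fact: the ill founded
model must be a union of countably many internally small sets.
V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV} gave another version, in terms of
a submodel relation. Neither characterization is by interpolation.

So it is natural to ask whether the added clause is one design choice among
many, or is forced by the classical properties. Two further remarks in
\cite[\S1]{Sh} point the same way. One is the suggestion that interpolation,
back-and-forth games and Lindstr\"om theorems belong together. The other
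concerns Malitz's theorem \cite{Ma} that implications of
$\bbL_{\infty,\aleph_0}$ have interpolants in $\bbL_{\infty,\infty}$, which
Shelah explains by a logic that has interpolation by itself. One may ask
whether every theorem of Malitz's kind has such an explanation.

\subsection{What is achieved}

If $0^\#$ does not exist, then (a), (b) and (c) alone suffice. The theorem even
allows the interpolants to lie in a larger logic. The terms are defined in
\S\ref{prelim}. Roughly, a $\kappa$-logic is a nice logic that allows
conjunctions of fewer than $\kappa$ first order formulas and their iterations.

\begin{theorem}\label{main}
Assume that $0^\#$ does not exist, and let $\kappa=\beth_\kappa$ or
$\kappa=\infty$. Suppose that $\cL\le\cL'$ are $\kappa$-logics, that $\cL'$ has
LST, and that the pair $(\cL,\cL')$ has interpolation.

\noindent 1) $\cL\le\bbL^1_\infty$.

\noindent 2) If $\bbL^1_\kappa\le\cL$, then $\cL\equiv\bbL^1_\kappa$.
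\end{theorem}

Since $\bbL^1_\kappa$ itself has LST and interpolation, we get:

\begin{conclusion}\label{concl}
Assume that $0^\#$ does not exist.

\noindent 1) $\bbL^1_\infty$ is the largest $\infty$-logic with LST and
interpolation.

\noindent 2) For $\kappa=\beth_\kappa$, the logic $\bbL^1_\kappa$ is a maximal
$\kappa$-logic with LST and interpolation.

\noindent 3) An $\infty$-logic has interpolants in some $\infty$-logic with LST
if and only if it is a sublogic of $\bbL^1_\infty$.
\end{conclusion}

Thus the undefinability of well ordering, the bound by $\bbL_{\infty,\infty}$
and the description by a game all become consequences. The theorem applies to
logics with arbitrary generalized quantifiers, game quantifiers or second order
features. Read contrapositively, it says that going beyond Shelah's logic while
keeping both properties requires large cardinals.

The hypothesis on $0^\#$ cannot simply be dropped (\ref{vp}), though we do not
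know the optimal one. We also show in ZFC that interpolation cannot be replaced
by the ordinary undefinability of well ordering (\ref{cof}). So some
strengthening of (d) was really needed in \cite{Sh}.

\subsection{Earlier work}

Barwise \cite{Ba} characterized $\bbL_{\infty,\aleph_0}$ using invariance under
partial isomorphism and the undefinability of well ordering. Relatives of
$\bbL^1_\kappa$ are studied in \cite{DV,KVV,VV}, and \cite{Va} is a recent
survey of interpolation. On the large cardinal strength of LST for particular
logics see Magidor and V\"a\"an\"anen \cite{MV}.

Several of our tools are borrowed. Claim \ref{iso} is the back-and-forth
argument of \cite[3.4]{Sh}. Trees serve as counterexamples to definability
theorems in Gregory \cite{Gr} and, with cofinality quantifiers, in Makowsky and
Shelah \cite{MS}. Claims \ref{noncard} and \ref{chain} are standard in the
theory of the covering lemma; Foreman and Magidor \cite{FM} use a similar
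analysis of the cofinalities of elementary submodels. What is new is the
dichotomy \ref{dich} for an arbitrary sentence, and the use of LST in \S4
against interpolants about which nothing else is known.

\subsection{Preliminaries}\label{prelim}

\begin{convention}
We work in G\"odel--Bernays set theory with choice. Throughout,
$\kappa=\beth_\kappa$ or $\kappa=\infty$, where every ordinal is ${<}\infty$.
Vocabularies have cardinality ${<}\kappa$. We put
$\bbL^{-1}_\kappa=\bigcup_{\theta<\kappa}\bbL_{\theta^+,\aleph_0}$. We write
$\cL\le\cL'$ if every sentence of $\cL$ is equivalent to one of $\cL'$.
\end{convention}

\begin{definition}
1) A \emph{$\kappa$-logic} is a nice logic \cite[1.12]{Sh} $\cL$ with
$\bbL^{-1}_\kappa\le\cL$, each of whose sentences uses fewer than $\kappa$
symbols. Niceness gives closure under renaming, the first order operations,
restriction to a predicate, and the following substitution. If the universes
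and relations of a family of structures $A_y$ are given by atomic formulas with
a parameter $y$, then ``$A_y\models\psi$'' is a formula in $y$. In particular
we may replace functions by their graphs when convenient.

\noindent 2) A class of $\tau$-structures is \emph{projective} in $\cL$ if, for
some sentence $\psi$ of $\cL$ in a larger vocabulary containing a unary
predicate $P$, it consists of the restrictions to $P$ of the $\tau$-reducts of
the models of $\psi$. So both new relations and new elements are allowed.

\noindent 3) The pair $(\cL,\cL')$ has \emph{interpolation} if for any two
disjoint classes $K_0,K_1$ of $\tau$-structures, projective in $\cL$, some
$\vartheta\in\cL'(\tau)$ is true in all of $K_0$ and false in all of $K_1$.
This is the usual many-sorted Craig property. For a single logic take
$\cL'=\cL$.

\noindent 4) A $\kappa$-logic $\cL$ has \emph{LST} if for every $\tau$ and
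$\psi\in\cL(\tau)$ there is $\mu<\kappa$ such that every $\tau$-model of $\psi$
has a submodel of cardinality ${\le}\mu$ satisfying $\psi$.
\end{definition}

We use Shelah's game in the formulation of \cite[\S3]{VV}, which gives the same
logic.

\begin{definition}\label{game}
Let $M,N$ be disjoint $\tau$-structures, $\theta$ an infinite cardinal and
$\alpha$ an ordinal. A \emph{position} is a triple $(\beta,g,h)$ such that
\begin{enumerate}
\item[(a)] $\beta\le\alpha$, and $g$ is a partial isomorphism from $M$ to $N$
of size ${\le}\theta$;
\item[(b)] $h$ maps a subset of $M\cup N$ of size ${\le}\theta$ into $\omega$;
\item[(c)] $h^{-1}\{0\}\subseteq\Dom(g)\cup\Rang(g)$.
\end{enumerate}
The game $G_{\theta,\alpha}(M,N)$ starts at $(\alpha,\emptyset,\emptyset)$. At
$(\beta,g,h)$ the player AIS chooses $\beta'<\beta$ and
$a\in[M\cup N]^{\le\theta}$. The player ISO answers with a position
$(\beta',g',h')$ such that $g\subseteq g'$, $\Dom(h)\cup a\subseteq\Dom(h')$,
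and $h'(z)\le\max(h(z)-1,0)$ for $z\in\Dom(h)$. A player who cannot move loses.

A class of $\tau$-structures is definable in $\bbL^1_\kappa$ if, for some
$\theta,\alpha<\kappa$ with $|\tau|\le\theta$, it contains $N$ whenever it
contains $M$ and ISO wins $G_{\theta,\alpha}(M,N)$.
\end{definition}

\begin{fact}[\cite{Sh}]\label{shelah}
1) $\bbL^1_\kappa$ is a $\kappa$-logic with LST and interpolation (2.15, 3.13;
for the many-sorted form see 3.9(1) and 3.12(4)). It does not define well
ordering (3.1).

\noindent 2) For $\theta<\kappa$, a sentence $\Theta_\theta$ of $\bbL^1_\kappa$
says the following about a family of sets given by a binary relation: each
member has size ${\le}\theta$, and each subset of size ${\le}\theta$ of the
union is covered by countably many members (3.7).

\noindent 3) For each $\psi\in\bbL^1_\infty$ there is an uncountable $\partial$
such that $\psi$ is preserved by unions of
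$\bbL_{\partial,\partial}$-elementary chains of length $\omega$ (2.11).
\end{fact}

\begin{fact}[see \cite{De,Jech}]\label{nosharp}
Assume that $0^\#$ does not exist.

\noindent 1) (Kunen) There is no nontrivial elementary embedding of $L$ into
$L$.

\noindent 2) (Jensen) Every countable subset of $L$ is contained in a member of
$L$ of cardinality ${\le}\aleph_1$.

\noindent 3) (Jensen) For every singular cardinal $\theta$, the principle
$\square_\theta$ holds, and hence so does $\square(\theta^+)$.
\end{fact}

\begin{fact}[Jensen \cite{Je}; see \cite{SZ}]\label{fine}
Index the $J$-hierarchy by limit ordinals, so that $\beta$ is the set of
ordinals of $J_\beta$. Let $\beta=\rho_0\ge\rho_1\ge\cdots$ be the projecta of
$J_\beta$, and let $\gamma<\beta$ be an uncountable cardinal of $J_\beta$.

\noindent 1) If $\xi<\gamma$ and $a\in J_\beta$ is a subset of $\xi\times\xi$,
then $a\in J_\gamma$.

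\noindent 2) $\gamma$ is a cardinal of $J_{\beta+\omega}$ if and only if
$\rho_k\ge\gamma$ for all $k$.

\noindent 3) For each $k$ there are an amenable structure $(J_{\rho_k},\in,A)$
and a function from a subset of $\rho_{k+1}$ onto $J_{\rho_k}$ which is
$\Sigma_1$ over it with parameters. Also, $J_{\rho_k}$ is the union of a well
ordered $\subseteq$-increasing chain of its own members.
\end{fact}

\begin{fact}[Lambie-Hanson and L\"ucke \cite{LL}]\label{ind}
Let $\nu$ be regular and uncountable, and assume $\square(\nu)$. Then there are
numbers $m(\beta)<\omega$ and clubs $C_{\beta,m}\subseteq\beta$, for limit
$\beta<\nu$ and $m(\beta)\le m<\omega$, such that:
\begin{enumerate}
\item[(a)] if $\alpha<\beta$ is a limit point of $C_{\beta,m}$, then
$m(\alpha)\le m$ and $C_{\alpha,m}=C_{\beta,m}\cap\alpha$;
\item[(b)] every limit $\alpha<\beta$ is a limit point of some $C_{\beta,m}$;
\item[(c)] there are no $m$ and club $C\subseteq\nu$ with
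$C\cap\alpha=C_{\alpha,m}$ for all limit points $\alpha<\nu$ of $C$.
\end{enumerate}
\end{fact}

\section{What a sentence outside $\bbL^1_\kappa$ can say}

In this section $\cL$ is a $\kappa$-logic and $\varphi\in\cL(\tau)$, with
$\tau$ relational. We first describe a winning strategy in a way that $\cL$ can
express. The clock need not be well ordered, and the moves of AIS are taken
from a given family.

\begin{definition}\label{system}
1) A \emph{$\varphi$-system} consists of disjoint sets $M,N,D,T,W$ with the
following structure.
\begin{enumerate}
\item[(a)] $M$ and $N$ are $\tau$-structures, $M\models\varphi$ and
$N\models\neg\varphi$.
\item[(b)] $\eps$ is a relation between $M\cup N$ and $D$. We think of $a\in D$
as the set $\{z:z\eps a\}$. These sets cover $M\cup N$.
\item[(c)] $T$, the \emph{clock}, is a linear order with a last element.
\item[(d)] Each $p\in W$ has a rank $r(p)\in T$, a partial isomorphism $g_p$
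from $M$ to $N$, and a partial function $h_p$ from $M\cup N$ to $\omega$ with
$h_p^{-1}\{0\}\subseteq\Dom(g_p)\cup\Rang(g_p)$. Some $p$ has rank $\max T$.
\item[(e)] If $p\in W$, $t<r(p)$ and $a\in D$, then there is $q\in W$ with
$r(q)=t$, $g_p\subseteq g_q$, $\Dom(h_p)\cup a\subseteq\Dom(h_q)$, and
$h_q(z)\le\max(h_p(z)-1,0)$ for $z\in\Dom(h_p)$.
\end{enumerate}

\noindent 2) The system is \emph{countably covered} if countably many members
of $D$ cover $M\cup N$. It is \emph{$\theta$-full} if every subset of $M\cup N$
of size ${\le}\theta$ is covered by countably many members of $D$.
\end{definition}

We regard a system as a relational structure, with one predicate
``$h_p(z)=k$'' for each $k<\omega$. Clause (a) is expressible in $\cL$, and the
other clauses in $\bbL^{-1}_\kappa$. So the $\varphi$-systems are the models of
a sentence $\sigma\in\cL$.

\begin{claim}\label{iso}
The clock of a countably covered $\varphi$-system is well ordered.
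\end{claim}

\begin{proof}
Suppose that $\max T=t_0>t_1>\cdots$ and that $\{a_n:n<\omega\}\subseteq D$
covers $M\cup N$. Choose $p_0$ of rank $t_0$, and get $p_{n+1}$ by applying
clause (e) to $p_n,t_{n+1},a_n$. Every $z\in M\cup N$ enters some
$\Dom(h_{p_n})$, and its value then goes down to $0$. Hence $\bigcup_ng_{p_n}$
is an isomorphism from $M$ onto $N$, contradicting clause (a).
\end{proof}

\begin{claim}[The dichotomy]\label{dich}
Assume one of the following.
\begin{enumerate}
\item[(i)] $\varphi$ is not equivalent to a sentence of $\bbL^1_\infty$.
\item[(ii)] $\varphi$ is not equivalent to a sentence of $\bbL^1_\kappa$, the
logic $\cL$ has LST, and $\bbL^1_\kappa\le\cL$.
\end{enumerate}
Then at least one of the following holds.
\begin{enumerate}
\item[(A)] Some class $\cW$ of well orderings is projective in $\cL$ and
contains every nonzero ordinal ${<}\kappa$.
\item[(B)] There is $\sigma_0\in\cL$ such that:
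\begin{enumerate}
\item[$(\alpha)$] every model of $\sigma_0$ is a $\varphi$-system which is not
countably covered;
\item[$(\beta)$] for every $\mu<\kappa$ there are singular cardinals
$\mu<\lambda_0<\lambda_1<\cdots$ and, for $n\ge1$, a $\lambda_{n-1}$-full model
$\gS_n$ of $\sigma_0$ whose universe is a subset of $\lambda_n$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Case 1: for every $\alpha<\kappa$, some countably covered system has a
clock of order type ${>}\alpha$.}

Let $\cW$ be the class of linear orders that embed in the clock of a countably
covered system. It is projective, as the countable cover can be named by
constants. By \ref{iso} it witnesses (A).

\smallskip
\emph{Case 2: otherwise.}

There is $\alpha_0<\kappa$ such that no countably covered system has a clock of
type $\alpha_0+1$. Let $\sigma_0$ be the conjunction of $\sigma$ with a
sentence of $\bbL^{-1}_\kappa$ saying that $T$ has type $\alpha_0+1$. Then
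$(\alpha)$ holds.

Let $\theta\ge|\tau|$ be an infinite cardinal, with $\theta<\kappa$ if we are
under (ii). By \ref{game} there are $M\models\varphi$ and
$N\models\neg\varphi$ such that ISO wins $G_{\theta,\alpha_0}(M,N)$. Take
$D=[M\cup N]^{\le\theta}$ and $T=\alpha_0+1$, and let $W$ be the set of
positions from which ISO wins. This is a $\theta$-full model of $\sigma_0$.

Under (ii), this model satisfies $\sigma_0\wedge\Theta_\theta$, where
$\Theta_\theta$ is applied to $\eps$. That is a sentence of $\cL$, so it has a
model of cardinality ${<}\kappa$. Any model of it is $\theta$-full.

Now choose $\lambda_n$ and $\gS_n$ by induction, starting with
$\lambda_0>\mu+|\tau|$. Under (ii) we keep each $\lambda_n$ below $\kappa$,
which is possible because the singular cardinals are unbounded in $\kappa$.
\end{proof}

The point of (B) is that the single sentence $\sigma_0$ works for all widths.
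We shall therefore be free to choose the $\lambda_n$ after seeing an
interpolant.

\section{Small submodels}

Below, $\chi$ is a large regular cardinal. If $X\prec\cH(\chi)$ and $A\in X$ is
a structure whose vocabulary has only predicates and finitely many constants,
then $A\cap X$ denotes the substructure on those elements of $A$ that lie
in $X$.

\begin{claim}\label{reflect}
Let $\cL'$ be a $\kappa$-logic with LST, and let $\psi_l\in\cL'(\tau_l)$ for
$l<k<\omega$, with $\tau_l$ as above. There is $\mu<\kappa$ with the following
property. For every large enough $\chi$ and every $x\in\cH(\chi)$, let $S_l$ be
the set of $\tau_l$-models of $\psi_l$ in $\cH(\chi)$. Then there is
$X\prec(\cH(\chi),\in,S_0,\dots,S_{k-1})$ such that:
\begin{enumerate}
\item[(a)] $\omega_2\cup\{x\}\subseteq X$ and $|X|\le\mu$;
\item[(b)] for $l<k$ and every $\tau_l$-structure $A\in X$, we have
$A\models\psi_l$ if and only if $A\cap X\models\psi_l$.
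\end{enumerate}
\end{claim}

\begin{proof}
Expand $(\cH(\chi),\in,S_0,\dots,S_{k-1})$ by Skolem functions and by constants
for $x$ and the ordinals below $\omega_2$. Add predicates for ``$y$ is a
$\tau_l$-structure'', for ``$z$ is an element of the structure $y$'', and, for
each $R\in\tau_l$, for ``$\bar z\in R^y$'' (treating constants as singletons).

By substitution, a sentence $\psi^*$ of $\cL'$ says: for every $l<k$ and every
$\tau_l$-structure $y$, we have $S_l(y)$ if and only if the structure described
by these predicates at $y$ satisfies $\psi_l$. Neither $\psi^*$ nor the
vocabulary depends on $\chi$ or $x$. Let $\mu$ be the bound that LST gives for
them, and let $X$ be a submodel of size ${\le}\mu$ satisfying $\psi^*$. The
structure described in $X$ at $A$ is $A\cap X$.
\end{proof}

For $X\prec\cH(\chi)$ let $\pi:\bar X\to X$ be the inverse of the transitive
collapse, and let $\bar\chi$ be the set of ordinals of $\bar X$. Then
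$L^{\bar X}=L_{\bar\chi}=J_{\bar\chi}$.

\begin{claim}\label{noncard}
Assume that $0^\#$ does not exist and that $\omega_2\subseteq X\prec\cH(\chi)$.
If $\xi<\nu$ are ordinals in $X$ and $\xi\not\subseteq X$, then $\pi^{-1}(\nu)$
is not a cardinal of $L$.
\end{claim}

\begin{proof}
Let $\zeta$ be the first ordinal moved by $\pi$. Then
$\omega_2\le\zeta\le\pi^{-1}(\xi)<\pi^{-1}(\nu)$. If $\pi^{-1}(\nu)$ is a
cardinal of $L$, then $L_{(\zeta^+)^L}\subseteq\bar X$. So
\[
U=\{A\in L:A\subseteq\zeta\text{ and }\zeta\in\pi(A)\}
\]
is a nonprincipal ultrafilter on the constructible subsets of $\zeta$.

Any countably many members of $U$ have a common element. Indeed, by
\ref{nosharp}(2) they appear in a constructible sequence
$\langle A_i:i<\eta\rangle$ of subsets of $\zeta$ with $\eta<\omega_2$. This
sequence is in $\bar X$, and $\pi$ maps it to the constructible sequence
$\langle\pi(A_i):i<\eta\rangle$. Hence $u=\{i<\eta:A_i\in U\}$ is
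constructible, lies in $\bar X$, and is fixed by $\pi$. Therefore
$\zeta\in\pi(\bigcap_{i\in u}A_i)$, and this intersection is not empty.

So the ultrapower of $L$ by $U$ is well founded. The same computation applies
to any constructible sequence of length ${<}\zeta$, so the ultrapower embedding
has critical point $\zeta$. This contradicts \ref{nosharp}(1).
\end{proof}

\begin{claim}\label{chain}
Assume that $0^\#$ does not exist and that $\omega_2\subseteq X\prec\cH(\chi)$.
Let $\langle\lambda_n:n<\omega\rangle\in X$ be an increasing sequence of
cardinals with $\lambda_0>|X|$. Then for some $n\ge1$ there is a
$\subseteq$-increasing sequence $\langle a_\eta:\eta<\eta^*\rangle$ such that
\begin{enumerate}
\item[(a)] $a_\eta\in X$, $a_\eta\subseteq\lambda_n$ and
$|a_\eta|\le\lambda_{n-1}$;
\item[(b)] $X\cap\lambda_n\subseteq\bigcup_{\eta<\eta^*}a_\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
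Let $\gamma_n=\pi^{-1}(\lambda_n)$. It is a cardinal of $J_{\bar\chi}$. For
$n\ge1$ it is not a cardinal of $L$, by \ref{noncard}. So by \ref{fine}(2)
there is a lexicographically least pair $(\beta_n,k_n)$ with
$\beta_n\ge\bar\chi$ and $\rho_{k_n+1}(J_{\beta_n})<\gamma_n$. By minimality,
$\gamma_n$ is a cardinal of $J_{\beta_n}$ and
$\rho_{k_n}(J_{\beta_n})\ge\gamma_n$.

As $n$ grows these pairs do not increase. Choose $n\ge2$ such that they have
the same value $(\beta,k)$ at $n-1$, $n$ and $n+1$. The projecta of $J_\beta$
then satisfy
\[
\rho_{k+1}<\gamma_{n-1}<\gamma_n<\gamma_{n+1}\le\rho_k,
\]
and $\gamma_{n+1}$ is a cardinal of $J_\beta$.

Let $F$ be the function given by \ref{fine}(3). Write $F(\xi)=y$ as
$\exists z\,\phi(\xi,y,z)$, where $\phi$ is $\Sigma_0$ over
$(J_{\rho_k},\in,A)$. Let $\langle u_\eta:\eta<\eta^*\rangle$ be an increasing
chain of members of $J_{\rho_k}$ with union $J_{\rho_k}$. Put
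\[
F_\eta=\{(\xi,y)\in\gamma_{n-1}\times\gamma_n:
(\exists z\in u_\eta)\,\phi(\xi,y,z)\}.
\]
This is a function, and it belongs to $J_{\rho_k}$ by amenability. By
\ref{fine}(1) it belongs to $J_{\gamma_{n+1}}\subseteq\bar X$. The sets
$\Rang(F_\eta)$ increase with $\eta$, have size ${\le}\gamma_{n-1}$ in
$\bar X$, and have union $\gamma_n$. Take $a_\eta=\pi(\Rang(F_\eta))$.
\end{proof}

We also need trees in which uniqueness of a cofinal branch can be certified.

\begin{definition}
Let $(I,<)$ be a linear order.

\noindent 1) A \emph{tree} on $I$ is a transitive relation $\lhd$ contained in
$<$, under which the predecessors of each point are linearly ordered. A
\emph{cofinal branch} is a $\lhd$-chain which is closed downward under $\lhd$
and cofinal in $(I,<)$.

\noindent 2) The tree has \emph{finite oscillation} if for all $a,a'\in I$
there is a finite bound on the length of sequences $x_0<y_0<x_1<y_1<\cdots$
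such that
\[
x_l\lhd a,\quad \neg(x_l\lhd a'),\quad y_l\lhd a',\quad\neg(y_l\lhd a).
\]
\end{definition}

Finite oscillation is expressible in $\bbL_{\aleph_1,\aleph_0}$, and it passes
to substructures.

\begin{claim}\label{trees}
1) If $I$ has uncountable cofinality, then a tree on $I$ with finite
oscillation has at most one cofinal branch.

\noindent 2) If $\nu$ is regular and uncountable and $\square(\nu)$ holds, then
there are trees $\lhd_m$ $(m<\omega)$ on $\nu$ with finite oscillation such
that no $\lhd_m$-chain is cofinal in $\nu$, and for all $\alpha<\beta<\nu$ we
have $\alpha\lhd_m\beta$ for some $m$.
\end{claim}

\begin{proof}
1) Suppose that $b,b'$ are cofinal branches and $c\in b\setminus b'$. They have
no common point above $c$, since $c$ would be $\lhd$-below such a point. Choose
$c<x_0<y_0<x_1<\cdots$ with $x_l\in b$ and $y_l\in b'$. This sequence is
bounded, so there are $a\in b$ and $a'\in b'$ above it. They violate finite
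oscillation.

2) Identify $\nu$ with its set of nonzero limit ordinals, by the increasing
enumeration, which is continuous. With \ref{ind} as given, let
$\alpha\lhd_m\beta$ mean that $\alpha<\beta$, $m\ge m(\beta)$, and $\alpha$ is
a limit point of $C_{\beta,m}$. By \ref{ind}(a) this is a tree, and by
\ref{ind}(b) the trees cover all pairs. The union of the $C_{\alpha,m}$ along a
cofinal chain would contradict \ref{ind}(c).

Suppose that $a,a'$ have alternating sequences of every finite length. Choosing
the least possible ordinal at each step gives an infinite one,
$x_0<y_0<\cdots$. Let $s$ be its supremum. The set of $\lhd_m$-predecessors of
a point is closed below that point. Hence $s=a$ or $s\lhd_ma$, and likewise for
$a'$. It follows that $x_0\lhd_ms$ and then $x_0\lhd_ma'$, a contradiction.
\end{proof}

\section{The characterization theorem}

In \ref{noA} and \ref{noB} we assume the hypotheses of Theorem \ref{main}:
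$0^\#$ does not exist, $\cL\le\cL'$ are $\kappa$-logics, $\cL'$ has LST, and
$(\cL,\cL')$ has interpolation.

\begin{cc}\label{noA}
Alternative \textup{(A)} of \ref{dich} fails.
\end{cc}

\begin{proof}
Suppose that $\cW$ witnesses (A). For an infinite ordinal $\gamma$ which is not
a cardinal of $L$, let $f_\gamma$ be the $<_L$-first injection of $\gamma$ into
a smaller ordinal. Recall that one first order sentence $\sigma_L$ holds in a
transitive set exactly when that set is $L_\beta$ for a limit $\beta>\omega$.
Recall also that $<_L$ is uniformly definable in these sets, and that each of
them is an initial segment of $<_L$; see \cite{De}.

Let $K_0$ be the class of structures $(I,<,c,d)$, with $c,d\in I$, for which
there are
\begin{enumerate}
\item[(a)] an extensional model $(B,E)$ of $\sigma_L$;
\item[(b)] a map $r$ from $B$ into a member of $\cW$ such that $x\mathrel Ey$
implies $r(x)<r(y)$;
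\item[(c)] an isomorphism $e$ from $(I,<)$ onto an ordinal $\gamma$ of $(B,E)$,
such that $(B,E)$ satisfies ``$f_\gamma$ exists and $f_\gamma(e(c))=e(d)$''.
\end{enumerate}
Define $K_1$ in the same way, with $\ne$ in place of the last equality. Both
classes are projective in $\cL$.

\begin{enumerate}
\item[$(*)_1$] $K_0\cap K_1=\emptyset$. If $\gamma<\kappa$ is infinite and is
not a cardinal of $L$, then $(\gamma,<,c,d)$ is in $K_0$ when $f_\gamma(c)=d$,
and in $K_1$ otherwise.
\end{enumerate}
[Why? By (b), every such $(B,E)$ is well founded. So it is isomorphic to some
$L_\beta$ and computes $f_\gamma$ correctly. For the second statement use a
limit $\beta<|\gamma|^+<\kappa$ with $f_\gamma\in L_\beta$.]

\smallskip
Let $\vartheta\in\cL'$ separate $K_0$ from $K_1$, and let $\mu$ be given by
\ref{reflect} for $\vartheta$. Put $\nu=\mu^{++}$, and take $X$ as in
\ref{reflect} with $\mu^+,\nu\in X$. The ordinal $\gamma=\pi^{-1}(\nu)$ is
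below $\mu^+<\kappa$. By \ref{noncard} it is not a cardinal of $L$. The set
\[
F=\{(c,d)\in\nu\times\nu:(\nu,<,c,d)\models\vartheta\}
\]
belongs to $X$. For $c,d\in X\cap\nu$, by \ref{reflect}(b) and $(*)_1$,
\[
(c,d)\in F\iff(X\cap\nu,<,c,d)\models\vartheta
\iff f_\gamma(\pi^{-1}(c))=\pi^{-1}(d).
\]
So $X$ satisfies that $F$ is an injection of $\nu$ into a smaller ordinal. By
elementarity this is true, but $\nu$ is a cardinal.
\end{proof}

\begin{cc}\label{noB}
Alternative \textup{(B)} of \ref{dich} fails.
\end{cc}

\begin{proof}
Suppose that $\sigma_0$ witnesses (B).

\smallskip
\emph{Stage A: certifying uncountable cofinality.}

Let $\cK$ be the class of linear orders $I$ with no last element for which
there are a model of $\sigma_0$, with parts $M,N,D,\dots$, and functions
$d_l:I\to D$ $(l<\omega)$ such that
\begin{enumerate}
\item[$\boxplus$] for every $z\in M\cup N$ and all large enough $i\in I$, there
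is $l<\omega$ with $z\eps d_l(i)$.
\end{enumerate}
This class is projective in $\cL$.

\begin{enumerate}
\item[$(*)_1$] Every $I\in\cK$ has uncountable cofinality.
\end{enumerate}
[Why? If $I_0\subseteq I$ is countable and cofinal, then
$\{d_l(i):i\in I_0,\ l<\omega\}$ covers $M\cup N$. This contradicts
(B)$(\alpha)$.]

\smallskip
\emph{Stage B: the interpolant.}

Consider structures $(I,<,\lhd,c)$ in which $(I,<)\in\cK$, $\lhd$ is a tree on
$I$ with finite oscillation, and $c\in I$. Let $K_0$ consist of those having a
cofinal branch that contains $c$. Let $K_1$ consist of those having a cofinal
branch that omits $c$. Both classes are projective in $\cL$, and they are
disjoint by $(*)_1$ and \ref{trees}(1). Let $\vartheta\in\cL'$ separate $K_0$
from $K_1$.

\smallskip
\emph{Stage C: the submodel.}

Let $\mu$ be given by \ref{reflect} for the two sentences $\sigma_0$ and
$\vartheta$. Choose $\lambda_n$ and $\gS_n$ for this $\mu$ by (B)$(\beta)$. By
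\ref{nosharp}(3), each $\lambda_n^+$ carries trees as in \ref{trees}(2). Take
$X$ as in \ref{reflect}, containing the sequences of all these objects.

Let $n$ and $\langle a_\eta:\eta<\eta^*\rangle$ be given by \ref{chain}. Put
$\nu=\lambda_{n-1}^+$, so that $\nu<\lambda_n$, and put $I=X\cap\nu$.

\begin{enumerate}
\item[$(*)_2$] $I\in\cK$.
\end{enumerate}
[Why? By \ref{reflect}(b), $\gS_n\cap X$ is a model of $\sigma_0$. Let $M,N,D$
be the parts of $\gS_n$.

For $i\in I$ let $\eta(i)$ be the least $\eta$ with
$a_\eta\cap\nu\not\subseteq i$. It exists, since $i$ belongs to some $a_\eta$.
The set $a_{\eta(i)}\cap(M\cup N)$ is in $X$ and has size
${\le}\lambda_{n-1}$. As $\gS_n$ is $\lambda_{n-1}$-full, some sequence
$\langle d_l(i):l<\omega\rangle$ of members of $D$ covers it. By elementarity
we can take this sequence in $X$. Then each $d_l(i)$ is in $D\cap X$.

To check $\boxplus$, let $z\in(M\cup N)\cap X$, and choose $\eta$ with
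$z\in a_\eta$. Since $a_\eta\in X$ and $|a_\eta|<\nu$, there is $i_0\in I$ with
$a_\eta\cap\nu\subseteq i_0$. For all $i\ge i_0$ in $I$ we have
$\eta(i)>\eta$. Hence $z\in a_{\eta(i)}$, and $z\eps d_l(i)$ for some $l$.]

\smallskip
\emph{Stage D: the contradiction.}

Let $\lhd_m$ $(m<\omega)$ be the trees chosen on $\nu$. They belong to $X$.
Since $|X|<\nu$, the ordinal $\delta=\sup I$ is below $\nu$. Each $\alpha\in I$
satisfies $\alpha\lhd_m\delta$ for some $m$. By $(*)_1$ and $(*)_2$ the order
$I$ has uncountable cofinality, so for some $m$ the set
\[
b=\{\alpha\in I:\alpha\lhd_m\delta\}
\]
is cofinal in $I$. Thus $b$ is a cofinal branch of the restriction of $\lhd_m$
to $I$. For $c\in I$, the structure $(I,<,\lhd_m,c)$ is therefore in $K_0$ if
$c\in b$, and in $K_1$ if $c\notin b$.

The set
\[
B=\{c<\nu:(\nu,<,\lhd_m,c)\models\vartheta\}
\]
belongs to $X$, and $B\cap X=b$ by \ref{reflect}(b). So $X$ satisfies that $B$
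is a $\lhd_m$-chain cofinal in $\nu$. By elementarity this is true,
contradicting the choice of $\lhd_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\varphi\in\cL$ is a counterexample to part (1) or to part (2).
Replacing functions by their graphs, we may assume that its vocabulary is
relational. The logic $\cL$ inherits LST from $\cL'$. So assumption (i) or (ii)
of \ref{dich} holds, and hence (A) or (B) holds. This contradicts \ref{noA} and
\ref{noB}.
\end{proof}

\begin{remark}
When $\cL$ expresses ``the order has countable cofinality'', no fine structure
is needed. Take for $\cK$ the class of all orders of uncountable cofinality,
and apply \ref{reflect} to its defining sentence and to $\vartheta$. Stages B
and D then show, with no assumption on $0^\#$, the following. If such an $\cL$
has interpolants in a logic with LST, then $\square(\nu)$ fails for all large
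enough regular $\nu$.
\end{remark}

\section{The hypotheses are needed}

First we show that interpolation cannot be traded for the ordinary
undefinability of well ordering. Let $\cL^{\rm cf}$ be
$\bbL_{\infty,\aleph_0}$ with the quantifier ``the given linear order has
cofinality $\aleph_0$''. The pigeonhole argument below is a variant of the
classical one of Morley and L\'opez-Escobar; compare \cite[3.1]{Sh}.

\begin{claim}[ZFC]\label{cof}
1) $\cL^{\rm cf}$ is an $\infty$-logic with LST, and
$\cL^{\rm cf}\not\le\bbL^1_\infty$.

\noindent 2) Suppose that for every ordinal $\alpha$ the sentence
$\psi\in\cL^{\rm cf}$ has a model $M_\alpha$ in which $(P,<)$ is a well
ordering of type ${>}\alpha$. Then $\psi$ has a model in which $(P,<)$ is not
well ordered.
\end{claim}

\begin{proof}
1) LST holds because $\cL^{\rm cf}\le\bbL_{\infty,\aleph_1}$. Given an
uncountable $\partial$, take a large enough regular $\nu$ and a chain of
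bounded $\bbL_{\partial,\partial}$-elementary submodels $I_n$ $(n<\omega)$ of
$(\nu,<)$, each bounded in the next. Each $I_n$ has uncountable cofinality,
while their union has countable cofinality. Now apply \ref{shelah}(3).

2) Choose regular cardinals $\aleph_1<\lambda_0<\lambda_1<\cdots$ with
$\psi\in\cH(\lambda_0)$, whose supremum $\lambda$ is a strong limit. Let $\gA$
expand $(\cH(\chi),\in)$ by Skolem functions and by constants for $\psi$,
$\langle\lambda_n:n<\omega\rangle$ and
$\langle M_\alpha:\alpha<\lambda^+\rangle$. For $\alpha<\lambda^+$ choose an
increasing chain of models $B^\alpha_i\prec\gA$ $(i<\omega_1)$ of size
$\lambda$ such that
\[
\cH(\lambda)\cup(\alpha+1)\subseteq B^\alpha_0,\qquad
B^\alpha_i\in B^\alpha_j\text{ for }i<j.
\]

By induction on $n$ choose a set $Z_n$ of sequences
$\lambda^+>\alpha_0>\dots>\alpha_n$ such that:
\begin{enumerate}
\item[(a)] their last entries are unbounded in $\lambda^+$;
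\item[(b)] each member of $Z_{n+1}$ extends a member of $Z_n$;
\item[(c)] the type $p_n$ in $\gA$ over $\cH(\lambda_n)$ of the elements
$\alpha_0,\dots,\alpha_n$, $B^{\alpha_0}_i$ $(i<\omega_1)$ is the same for all
members of $Z_n$.
\end{enumerate}
For the inductive step, append each $\gamma<\lambda^+$ to a member of $Z_n$
whose last entry exceeds $\gamma$. There are fewer than $\lambda$ possible
types, so unboundedly many $\gamma$ give the same one. The choice of $Z_0$ is
similar.

The types $p_n$ increase. Let $\gB$ be the Skolem hull of a realization
$d_0>d_1>\cdots$, $b_i$ $(i<\omega_1)$ of their union, together with
$\cH(\lambda)$.

\begin{enumerate}
\item[$(*)_1$] $\cH(\lambda)^{\gB}$ has only standard members.
\end{enumerate}
[Why? If the value of a term lies in $\cH(\lambda_m)$, where $m$ is standard,
then for large $n$ the type $p_n$ says which member it is. In particular
$\omega^{\gB}$ is standard, so each member of $\cH(\lambda)^{\gB}$ lies in such
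an $\cH(\lambda_m)$.]

\begin{enumerate}
\item[$(*)_2$] $\gB$ is right about which of its linear orders have cofinality
$\aleph_0$.
\end{enumerate}
[Why? It suffices to consider regular cardinals $\nu$ of $\gB$. For
$\nu<\lambda$ use $(*)_1$. Let $\nu>\lambda$. Each term uses finitely many of
the $b_j$, so its value belongs to $b_i$ for all large $i$. The ordinals
$\sup(b_i\cap\nu)$ of $\gB$ are below $\nu$, are nondecreasing in
$i<\omega_1$, and are cofinal in $\nu$. So $\nu$ really has cofinality
$\aleph_1$.]

\smallskip
By $(*)_1$, $(*)_2$ and induction on the subformulas of $\psi$, the structure
that $\gB$ calls $M_{d_0}$ really satisfies $\psi$. Its order contains a copy
of the sequence $d_1>d_2>\cdots$.
\end{proof}

Next we show that some restriction on large cardinals is needed. The derivation
of LST from Vop\v{e}nka's principle is due to Stavi; see \cite{MV}.

\begin{claim}\label{vp}
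Let $\delta$ be inaccessible, and suppose that $(V_\delta,V_{\delta+1})$
satisfies Vop\v{e}nka's principle. In this model there is an $\infty$-logic
with LST and interpolation which is not a sublogic of $\bbL^1_\infty$.
\end{claim}

\begin{proof}
Take as sentences all first order definitions over $V_\delta$, with parameters,
of isomorphism closed classes of structures in a fixed vocabulary. Satisfaction
is a subset of $V_\delta$, so it is a class of the model. This is an
$\infty$-logic, and it defines well ordering. Every projective class is itself
defined by a sentence, so interpolation holds.

Suppose that LST fails for $\psi\in\cL(\tau)$. Choose by induction
$\tau$-models $A_\xi$ of $\psi$ $(\xi<\delta)$ such that $A_\xi$ has no
submodel satisfying $\psi$ of size at most $\sup_{\zeta<\xi}\|A_\zeta\|$. Their
cardinalities increase strictly. By Vop\v{e}nka's principle some $A_\zeta$
embeds in a different $A_\xi$, and necessarily $\zeta<\xi$. The image
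contradicts the choice of $A_\xi$.
\end{proof}

We leave the following open.

\begin{question}
1) What is the exact consistency strength of the failure of \ref{concl}(1)? It
lies between $0^\#$ and a Vop\v{e}nka cardinal.

\noindent 2) Does \ref{concl}(1) become a theorem of ZFC if we also assume that
well ordering is not definable?

\noindent 3) Assuming that $0^\#$ does not exist, can ``maximal'' be improved
to ``largest'' in \ref{concl}(2)?
\end{question}

\end{document}
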